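\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\FM}{\mathbf M}
\newcommand{\FB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Upper bounds for flag matroid subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a subdivision of the $(n-1)$-dimensional permutohedron into flag matroid polytopes has at most $(n-1)!$ maximal cells, and that this is sharp. More generally, we determine the largest number of maximal cells for flags with consecutive ranks and for all two-step flags: it is the number of permutations whose peaks occur only at the given ranks. This extends Speyer's bound for hypersimplices. The subdivisions need not be regular, and their cells need not be realizable. We also give a bound for the permutohedron of any Weyl group.
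\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and a nonempty set $\br\subseteq[n-1]$ of \emph{ranks}, where $[m]=\{1,\dots,m\}$. Write $\be_S\in\RR^n$ for the indicator vector of $S\subseteq[n]$. A \emph{flag} of type $\br$ is a chain $\FB=(B_i)_{i\in\br}$ of subsets of $[n]$ with $|B_i|=i$, and we set $\be_\FB=\sum_{i\in\br}\be_{B_i}$. A \emph{flag matroid} of type $\br$ is a nonempty set $\FM$ of such flags with the following property:
\begin{quote}
Each edge of $P(\FM):=\conv\{\be_\FB:\FB\in\FM\}$ is parallel to a root $\be_j-\be_k$.
\end{quote}
For each $i\in\br$, the sets $B_i$ with $\FB\in\FM$ are then the bases of a matroid $\M_i$, and $P(\FM)$ is the Minkowski sum of the base polytopes $P(\M_i)$; see \cite[Chapter 1]{BGW03}. The set of all flags is the \emph{uniform} flag matroid, whose polytope we denote by $\Pi(n,\br)$. This is a hypersimplex when $|\br|=1$, and it is the permutohedron $\Pi_n$ when $\br=[n-1]$. A \emph{flag matroid subdivision} of $P(\FM)$ is a polyhedral subdivision whose cells are polytopes of flag matroids of type $\br$.

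\smallskip
The basic examples come from a flag of subspaces of $\CC((t))^n$, of dimensions $\br$, with no vanishing Pl\"ucker coordinates. Let $w(B)$ be minus the valuation of the Pl\"ucker coordinate indexed by $B$. For $x\in\RR^n$, let $\M_i^x$ be the collection of $i$-element sets maximizing $\langle x,\be_B\rangle+w(B)$. The polytopes
\begin{equation}\label{eq:cells}
\sum_{i\in\br}\conv\{\be_B:B\in\M_i^x\},\qquad x\in\RR^n,
\end{equation}
are the cells of a regular subdivision of $\Pi(n,\br)$. Every cell arises from a rational $x$, and it is the polytope of the complex flag obtained by scaling the $j$th coordinate by $t^{-x_j}$ and letting $t\to0$. So this is a flag matroid subdivision. The same construction applies to valuated flag matroids, the points of the flag Dressian \cite{BEZ21}.

For a single rank $r$, Speyer \cite{Spe08} proved that a matroid subdivision of the hypersimplex has at most $\binom{n-2}{r-1}$ maximal cells. This is the top-dimensional case of his $f$-vector conjecture. We solve the corresponding problem for the permutohedron.

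\begin{maintheorem}\label{thm:perm}
Every flag matroid subdivision of $\Pi_n$ has at most $(n-1)!$ maximal cells, and this bound is attained.
\end{maintheorem}

\begin{corollary}
Consider a complete flag in $\CC((t))^n$ with no vanishing Pl\"ucker coordinates. The flat limit at $t=0$ of its torus-orbit closure in the flag variety has at most $(n-1)!$ irreducible components.
\end{corollary}

\begin{proof}
Under the Pl\"ucker and Segre embeddings, the orbit closure is a translate of the toric variety of the configuration of all sums $\sum_i\be_{B_i}$ with $|B_i|=i$. The components of its limit correspond to the maximal cells of the regular subdivision given by the heights $\sum_iw(B_i)$ \cite{KSZ92}. This is the subdivision \eqref{eq:cells}.
\end{proof}

We next describe the answer for partial flags. A position $i$ is a \emph{peak} of a permutation $\pi$ of $[n-1]$ if $\pi(i-1)<\pi(i)>\pi(i+1)$, with the convention $\pi(0)=\pi(n)=0$. Let
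\[
N(n,\br)=\#\{\text{permutations of $[n-1]$ all of whose peaks lie in $\br$}\}.
\]

\begin{maintheorem}\label{thm:partial}
Let $\br\subseteq[n-1]$ be nonempty.
\begin{enumerate}[label=(\arabic*)]
\item\label{item:lower} There is a regular flag matroid subdivision of $\Pi(n,\br)$ with at least $N(n,\br)$ maximal cells.
\item\label{item:upper} If $\br$ is an interval or $|\br|=2$, then every flag matroid subdivision of $\Pi(n,\br)$ has at most $N(n,\br)$ maximal cells.
\end{enumerate}
\end{maintheorem}

The maximum takes the following values.
\begin{itemize}
\item For $\br=\{r\}$ it is $\binom{n-2}{r-1}$, which is Speyer's theorem.
\item For $\br=\{a,a+1,\dots,b\}$ with $a<b$, we are counting permutations that increase on $[1,a]$ and decrease on $[b,n-1]$. The maximum is $\frac{(n-1)!}{a!\,(n-b)!}$. In particular, Theorem~\ref{thm:partial} contains Theorem~\ref{thm:perm}.
\item For point--hyperplane flags, where $\br=\{1,n-1\}$, it is $2^{n-2}$.
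\end{itemize}

Now let $\Phi$ be a reduced crystallographic root system with Weyl group $W$ and Cartan matrix $C$, and let $\rho$ be the sum of the fundamental weights. A \emph{Coxeter matroid} in $W$ is a nonempty set $\FM\subseteq W$ such that each edge of $P(\FM)=\conv\{u\rho:u\in\FM\}$ is parallel to a root.

\begin{maintheorem}\label{thm:weyl}
Every subdivision of $\conv(W\rho)$ into polytopes of Coxeter matroids in $W$ has at most $|W|/\det C$ maximal cells.
\end{maintheorem}

We outline the proof of Theorem~\ref{thm:perm}. Assign to a complete flag matroid the mixed volume of its $n-1$ base polytopes. This integer is additive over the maximal cells of a subdivision, and it equals $(n-1)!$ on $\Pi_n$. The individual base polytopes of a maximal cell can have small dimension, so one must show that their mixed volume does not vanish. We do this by applying Rado's theorem to the edges at a single vertex. For partial flags there are too few polytopes to form a mixed volume, and we replace the missing ones by tautological Chern classes. For two-step flags this gives twice the desired bound, and a congruence removes the factor of two.

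Our results concern maximal cells, apart from a sharp bound on interior edges in Proposition~\ref{prop:edges}. We do not determine the largest number of cells in intermediate dimensions, and we do not know whether Theorem~\ref{thm:partial}\ref{item:upper} holds for every $\br$.

\subsection*{Organization}
Section~\ref{sec:invariants} constructs additive invariants and gives a criterion for their positivity. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:extremal} constructs subdivisions that attain them. Section~\ref{sec:discussion} treats interior edges and proves Theorem~\ref{thm:weyl}.

\subsection*{Previous work}
The strategy of counting cells with a positive additive invariant is Speyer's \cite{Spe08}; his invariant is the beta invariant. He refined it to the $g$-polynomial \cite{Spe09}, whose positivity, and with it the full $f$-vector conjecture for hypersimplices, is proved in the preprint \cite{gPos}. Extensions of the $g$-polynomial to flag matroids were considered in \cite{DES21}. Flag matroid subdivisions are studied in \cite{BEZ21,JLLO23,BEW24}, with explicit computations for small $n$, and valuations on Coxeter matroids are studied in \cite{ESS21}. We know of no earlier sharp upper bound for $\Pi_n$ with $n$ arbitrary.

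A subdivision of $\Pi_n$ into $(n-1)!$ cubes was found in \cite{HHMP19}, and Lian \cite{Lia24} realized it by a degeneration of torus orbits. The construction in Section~\ref{sec:extremal} is modeled on theirs. The classes in Section~\ref{sec:invariants} are those of \cite{BEST23}. The values $(n-1)!$ and $|W|/\det C$ are known mixed Eulerian numbers \cite{Kly85,Pos09}; we include the short computations.

\section{Additive invariants}\label{sec:invariants}

The \emph{braid fan} in $\RR^n/\RR\be_{[n]}$ has a cone generated by $\be_{F_1},\dots,\be_{F_{m-1}}$ for each chain $\emptyset=F_0\subsetneq\dots\subsetneq F_m=[n]$. The annihilator $\sigma^\perp$ of this cone $\sigma$ is spanned by the roots $\be_j-\be_k$ with $j$ and $k$ in the same difference $F_l\setminus F_{l-1}$. Let $A^\bullet$ be the integral Chow ring of the corresponding toric variety. We use two standard descriptions of it; see \cite{BEST23} for both.

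First, a continuous function $f$ on $\RR^n$ that is given by an integer polynomial $f_\tau$ on each chamber $x_{\tau(1)}\geq\dots\geq x_{\tau(n)}$ has a class in $A^\bullet$. Global polynomials with no constant term have class zero. If $f$ is homogeneous of degree $n-1$, then
\begin{equation}\label{eq:loc}
\deg f=\sum_{\tau\in S_n}\frac{f_\tau(x)}{\prod_{l=1}^{n-1}(x_{\tau(l)}-x_{\tau(l+1)})}.
\end{equation}
Second, $A^p$ is the group of Minkowski weights on the cones of codimension $p$ \cite{FS97}. The \emph{support} of a weight is the set of cones on which it is nonzero.

\begin{lemma}\label{lem:displace}
Let $Z_1,\dots,Z_m$ be nonnegative Minkowski weights whose codimensions sum to $n-1$. Then $\deg(Z_1\cdots Z_m)$ is a nonnegative integer. It is positive if and only if there are cones $\sigma_l$ in the support of $Z_l$ such that $\sum_l\sigma_l^\perp$ has dimension $n-1$.
\end{lemma}

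\begin{proof}
By the fan displacement rule \cite{FS97,JY16}, the degree counts, with positive integer multiplicities, the points common to any generic translates of the supports. These intersections are transverse, so the condition is necessary. Conversely, given such cones, translate each $\sigma_l$ so that its relative interior contains the origin. The translates meet transversely there, so they still meet after a small generic perturbation.
\end{proof}

Let $\lambda_1\geq\dots\geq\lambda_n$ be the sorted coordinates of $x$, viewed as classes in $A^1$, and put $\lambda_i^*=-\lambda_{n+1-i}$. Set $L_i=\lambda_1+\dots+\lambda_i=\lambda_1^*+\dots+\lambda_{n-i}^*$.

\begin{lemma}\label{lem:uniform}
For $1\leq i\leq j\leq n-1$, we have $\lambda_1^{j-1}\lambda_i=\lambda_1^j$, and likewise for the $\lambda_i^*$. Consequently,
\[
L_1\cdots L_j=j!\,\lambda_1^j,\qquad L_{n-j}\cdots L_{n-1}=j!\,(\lambda_1^*)^j,\qquad
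\deg\big(\lambda_1^j(\lambda_1^*)^{n-1-j}\big)=\binom{n-1}{j}.
\]
\end{lemma}

\begin{proof}
The class $\lambda_1$ is a tropical hyperplane. Thus $\deg\lambda_1^{n-1}=1$, and $\lambda_1^{j-1}$ is supported where the $j$ largest coordinates agree. The product of a Minkowski weight with a piecewise linear function depends only on the restriction of the function to the support. This proves the first relation, and the symmetry $x\mapsto-x$ gives the starred version. Hence $\lambda_1^{j-1}L_j=j\lambda_1^j$, and the two product formulas follow by induction. For the last formula, split the product $L_1\cdots L_{n-1}$, which has degree $(n-1)!$, after the $j$th factor.
\end{proof}

\begin{definition}
Let $\M$ be a matroid on $[n]$. For generic $x$, let $B(x)$ be the basis maximizing $\langle x,\be_B\rangle$. Define classes in $A^p$ by the piecewise polynomials
\[
S_p(\M)=e_p\big(x_j:j\in B(x)\big),\qquad Q_p(\M)=e_p\big({-x_j}:j\notin B(x)\big),
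\]
where $e_p$ is the elementary symmetric polynomial.
\end{definition}

These are the Chern classes $c_p(\mathcal S_\M^\vee)$ and $c_p(\mathcal Q_\M)$ of \cite{BEST23}. The map $x\mapsto-x$ exchanges $S_p(\M)$ with $Q_p(\M^*)$, where $\M^*$ is the dual matroid.

\begin{proposition}[{\cite[Section 7]{BEST23}}]\label{prop:weight}
The weight of $Q_p(\M)$ on the cone of a chain $F_0\subsetneq\dots\subsetneq F_{n-p}$ is $1$ if each minor $(\M|F_l)/F_{l-1}$ either has one element or is loopless of rank one. Otherwise it is $0$.
\end{proposition}

Thus $S_p(\M)$ and $Q_p(\M)$ are nonnegative. Moreover, for any cone $\sigma$ in either support, $\sigma^\perp$ is spanned by differences of vertices of $P(\M)$. The next lemma produces such cones from a single basis.

\begin{lemma}\label{lem:select}
Let $B$ be a basis of $\M$, and fix a total order on $[n]$. For $j\in[n]$, let $\phi(j)$ be the first element $k\neq j$ such that $B\triangle\{j,k\}$ is a basis, if there is one. Let $D$ be a set on which $\phi$ is defined.
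\begin{enumerate}[label=(\arabic*)]
\item If $D\cap B=\emptyset$, then the support of $Q_{|D|}(\M)$ contains a cone whose annihilator is spanned by $\{\be_j-\be_{\phi(j)}:j\in D\}$.
\item If $D\subseteq B$, then the same holds for $S_{|D|}(\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are dual, so we prove the first. List $B$ from last to first as $b_1,\dots,b_r$. Take the chain whose first $r$ differences are the sets $\{b_l\}\cup\{j\in D:\phi(j)=b_l\}$, and whose remaining differences are singletons. If $\phi(j)=b_l$, then $j$ is spanned by $b_1,\dots,b_l$ but not by $b_1,\dots,b_{l-1}$. So the first $r$ minors are loopless of rank one, and Proposition~\ref{prop:weight} applies.
\end{proof}

A \emph{Chern number} of type $\br$ is a function on flag matroids of type $\br$ given by the degree of a fixed monomial, of total degree $n-1$, in the classes $S_p(\M_i)$ and $Q_p(\M_i)$. We say that $\FM$ is \emph{connected} if $\dim P(\FM)=n-1$.

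\begin{proposition}\label{prop:additive}
A Chern number $\gamma$ takes nonnegative integer values and vanishes on disconnected flag matroids. If $P(\FM^1),\dots,P(\FM^m)$ are the maximal cells of a flag matroid subdivision of $P(\FM)$, then
\[
\gamma(\FM)=\gamma(\FM^1)+\dots+\gamma(\FM^m).
\]
\end{proposition}

\begin{proof}
All the annihilators of cones in the relevant supports are parallel to $P(\FM)$. So the first statement follows from Lemma~\ref{lem:displace}.

For the second, we use a standard valuation; compare \cite{AFR10,ESS21}. Since the edges of $P(\FM)$ are parallel to roots, a single flag $\FB_\tau\in\FM$ maximizes $\langle x,\be_\FB\rangle$ throughout the open chamber of $\tau$. Its members are the maximizing bases of the $\M_i$. By \eqref{eq:loc}, $\gamma$ is therefore a linear combination, with coefficients in $\mathbb Q(x_1,\dots,x_n)$, of the indicator functions of the conditions $\FB_\tau=\FB$.

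Fix $\tau$ and $\FB$. Choose $y$ in the open chamber taking distinct values on the vertices of $\Pi(n,\br)$, and put $c=\langle y,\be_\FB\rangle$. For small $\varepsilon>0$, the indicator function in question is
\[
\chi\big(P(\FM)\cap\{\langle y,\cdot\rangle\geq c\}\big)-\chi\big(P(\FM)\cap\{\langle y,\cdot\rangle\geq c+\varepsilon\}\big),
\]
where $\chi$ is the Euler characteristic. It satisfies inclusion--exclusion over the maximal cells, and hence so does $\gamma$. A nonempty intersection of two or more maximal cells is the polytope of a disconnected flag matroid, so it contributes zero.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $\FM$ be a connected flag matroid, and fix $\FB\in\FM$. Let $G$ be the graph on $[n]$ in which $jk$ is an edge if $P(\FM)$ has an edge at $\be_\FB$ parallel to $\be_j-\be_k$. Since $P(\FM)$ has dimension $n-1$, the graph $G$ is connected. We say that $jk$ \emph{crosses} $i\in\br$ if $B_i$ contains exactly one of $j$ and $k$.

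The vertices of $P(\FM)$ lie on a sphere centered at the origin. So the other endpoint of the edge in direction $\be_j-\be_k$ is obtained from $\be_\FB$ by transposing $j$ and $k$. This gives two facts:
\begin{equation}\label{eq:cross}
\begin{gathered}
\text{every edge of $G$ crosses some $i\in\br$;}\\
\text{if an edge $jk$ crosses $i$, then $B_i\triangle\{j,k\}$ is a basis of $\M_i$.}
\end{gathered}
\end{equation}

\subsection{Consecutive ranks}
For $\br=\{a,\dots,b\}$ with $a<b$, define
\[
\beta(\FM)=\deg\Big(S_a(\M_a)\cdot\prod_{a<i<b}S_1(\M_i)\cdot Q_{n-b}(\M_b)\Big).
\]
For complete flags, this is the mixed volume of $P(\M_1),\dots,P(\M_{n-1})$.

\begin{proposition}\label{prop:interval}
We have $\beta(\FM)\geq1$ if $\FM$ is connected, and $\beta(\FM)=N(n,\br)$ if $\FM$ is uniform.
\end{proposition}

\begin{proof}
Put $T=B_a$, $R=B_b\setminus B_a$, and $U=[n]\setminus B_b$. Write $B_i\setminus B_{i-1}=\{m_i\}$, so that $R=\{m_{a+1},\dots,m_b\}$. By \eqref{eq:cross}, each edge of $G$ meeting $T$ crosses $a$, and each edge meeting $U$ crosses $b$. Let $\delta(j)$ be the distance in $G$ from $j$ to $R$.

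Choose two total orders on $[n]$ along which $\delta$ is nondecreasing. The first begins $m_{a+1},\dots,m_b$, and the second begins $m_b,\dots,m_{a+1}$. Define $\phi$ on $T$ as in Lemma~\ref{lem:select}, using $(\M_a,B_a)$ and the first order. Define $\phi$ on $U$ using $(\M_b,B_b)$ and the second order. By \eqref{eq:cross}, $\phi(j)$ exists and comes no later than any neighbor of $j$ in $G$. In particular, $\delta(\phi(j))<\delta(j)$. Iterating $\phi$ therefore gives a map $\psi\colon[n]\to R$ that is the identity on $R$.

The linear map $\be_j\mapsto\be_{\psi(j)}$ sends the span of the roots onto the space $V\subset\RR^R$ of vectors with coordinate sum zero. Its kernel is spanned by the $\be_j-\be_{\phi(j)}$ with $j\in T\cup U$. By Lemma~\ref{lem:select}, this kernel is the sum of the annihilators of a cone in the support of $S_a(\M_a)$ and a cone in the support of $Q_{n-b}(\M_b)$.

For $a<i<b$, let $E_i\subset V$ consist of the vectors $\be_{\psi(j)}-\be_{\psi(k)}$ for edges $jk$ crossing $i$. We claim that
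\begin{equation}\label{eq:hall}
\dim\operatorname{span}\bigcup_{i\in I}E_i\geq|I|\quad\text{for every nonempty }I=\{i_1<\dots<i_l\}\subseteq\{a+1,\dots,b-1\}.
\end{equation}
The sets $B_{i_1},\dots,B_{i_l}$ cut $[n]$ into $l+1$ parts, each of which meets $R$. An edge $jk$ crossing no element of $I$ lies within one part. We check that $\psi(j)$ and $\psi(k)$ lie in that part as well. This is clear for an endpoint in $R$. If $j\in T$, then $k\in B_{i_1}\cap R$. Since $\phi(j)$ comes no later than $k$ in the first order, it also lies in $B_{i_1}\cap R$. The case $j\in U$ is symmetric.

The images of these edges thus span a space of dimension at most $|R|-l-1$. The images of all edges span $V$, which has dimension $|R|-1$, because $G$ is connected. This proves \eqref{eq:hall}.

Rado's theorem \cite{Rad42} states that, under condition \eqref{eq:hall}, one can choose linearly independent vectors, one from each $E_i$. These $b-a-1$ vectors form a basis of $V$. Suppose that the vector chosen from $E_i$ comes from the edge $jk$, with $j\in B_i$. Apply Lemma~\ref{lem:select} with $D=\{j\}$ and an order beginning with $k$. It gives a cone in the support of $S_1(\M_i)$ with annihilator $\RR(\be_j-\be_k)$. The annihilators of all the chosen cones together span a space of dimension $n-1$, so $\beta(\FM)\geq1$ by Lemma~\ref{lem:displace}.

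If $\FM$ is uniform, then $S_1(\M_i)=L_i$. By Lemma~\ref{lem:uniform}, we have $S_a(\M_a)=\lambda_1\cdots\lambda_a=\lambda_1^a$ and similarly $Q_{n-b}(\M_b)=(\lambda_1^*)^{n-b}$. The same lemma gives
\[
a!\,(n-b)!\,\beta(\FM)=\deg(L_1\cdots L_{n-1})=(n-1)!.\qedhere
\]
\end{proof}

\subsection{Two-step flags}
Let $\br=\{r,s\}$ with $m=s-r>0$. Write $S_p,Q_p$ for the classes of $\M_r$ and $S'_p,Q'_p$ for those of $\M_s$. Define
\begin{equation}\label{eq:two}
\gamma(\FM)=\deg\Big(S_{r-1}Q_{n-r}+S'_sQ'_{n-s-1}+\sum_{p+q=m-1}S_rQ_pS'_qQ'_{n-s}\Big).
\end{equation}

\begin{proposition}\label{prop:two}
We have $\gamma(\FM)\geq2$ if $\FM$ is connected, and $\gamma(\FM)=2N(n,\br)$ if $\FM$ is uniform.
\end{proposition}

\begin{proof}
We first show that $\gamma(\FM)$ is even. On each chamber, the maximizing flag divides the coordinates into three groups $y,z,u$ of sizes $r,m,n-s$. Write $e=\sum_pe_p$. Since $e(y)e(z)e(u)$ is a global polynomial, its class in $A^\bullet$ is $1$. Working modulo $2$, we get
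\[
\Big(\sum_pQ_p\Big)\Big(\sum_qS'_q\Big)\equiv e(z)e(u)\cdot e(y)e(z)=e(z).
\]
The class in \eqref{eq:two} is therefore congruent to
\[
e_{r-1}(y)e_m(z)e_{n-s}(u)+e_r(y)e_m(z)e_{n-s-1}(u)+e_r(y)e_{m-1}(z)e_{n-s}(u).
\]
This is the global polynomial $e_{n-1}(x_1,\dots,x_n)$, whose class is zero.

Now suppose that $\FM$ is connected. Every term of \eqref{eq:two} is nonnegative, so it is enough to find a positive one. Put $T=B_r$, $R=B_s\setminus B_r$, and $U=[n]\setminus B_s$. By \eqref{eq:cross}, no edge of $G$ lies within one of these sets. Choose $o\in R$, and order $[n]$ by nondecreasing distance from $o$. Each $j\neq o$ has an earlier neighbor. Divide $R\setminus\{o\}$ into a set $D$ of elements with an earlier neighbor in $T$ and a set $D'$ of elements with an earlier neighbor in $U$.

Apply Lemma~\ref{lem:select} to the sets $T$ and $D$ in $(\M_r,B_r)$, and to the sets $D'$ and $U$ in $(\M_s,B_s)$. By \eqref{eq:cross}, this assigns to each $j\neq o$ an earlier element $\phi(j)$. The pairs $\{j,\phi(j)\}$ form a spanning tree of $[n]$. By Lemma~\ref{lem:displace}, the term with $p=|D|$ and $q=|D'|$ is positive.

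Finally, suppose that $\FM$ is uniform. The vanishing of global symmetric polynomials gives
\[
Q_p=h_p(\lambda_1,\dots,\lambda_r),\qquad S_p=h_p(\lambda_1^*,\dots,\lambda_{n-r}^*),
\]
where $h_p$ is the complete homogeneous symmetric polynomial, and similarly for $\M_s$. By Lemma~\ref{lem:uniform}, the terms of \eqref{eq:two} have degrees
\begin{equation}\label{eq:values}
\binom{n-2}{r-1},\qquad\binom{n-2}{s-1},\qquad\binom{r+p-1}{p}\binom{n-s+q-1}{q}\binom{n-1}{r+p}.
\end{equation}
For $r\leq v\leq s$, let $N_v$ count the permutations of $[n-1]$ that increase on $[1,r]$, decrease on $[r,v]$, increase on $[v,s]$, and decrease on $[s,n-1]$. Then $N(n,\br)=\sum_vN_v$. The first two numbers in \eqref{eq:values} are $N_s$ and $N_r$. The third counts permutations that are unimodal on the first $r+p$ positions, with maximum at $r$, and unimodal on the others, with maximum at $s$. It therefore equals $N_{r+p}+N_{r+p+1}$. In the total, each $N_v$ occurs twice.
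\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}\ref{item:upper}]
The case $|\br|=1$ is due to Speyer \cite{Spe08}. In the other cases, $\beta$ and $\gamma$ are additive over the maximal cells by Proposition~\ref{prop:additive}. These cells are polytopes of connected flag matroids, so the bound follows from Propositions~\ref{prop:interval} and~\ref{prop:two}.
\end{proof}

\section{Extremal subdivisions}\label{sec:extremal}

Fix an integer $\kappa>2n^2$. Consider the $n\times n$ matrix whose $(l,j)$ entry is $t^{-l\kappa^j}$, and the flag spanned by its initial rows. By the rearrangement inequality, the diagonal term is the unique term of least valuation in each minor. So no Pl\"ucker coordinate vanishes, and
\[
w(\{b_1<\dots<b_i\})=\sum_{l=1}^il\,\kappa^{b_l}.
\]
For $k\leq n$ and $x\in\RR^k$, define $\M_i^x$ as in the introduction, using only subsets of $[k]$. Let $V_i^x$ be the linear space parallel to its base polytope. These matroids can be computed one element at a time.

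\begin{lemma}\label{lem:threshold}
Let $2\leq k\leq n$ and $x'\in\RR^{k-1}$. There are real numbers $\theta_1>\dots>\theta_{k-1}$ such that, for $x=(x',x_k)$ and $1\leq i\leq k-1$, the bases of $\M_i^x$ are
\begin{itemize}
\item the bases of $\M_i^{x'}$, if $x_k<\theta_i$;
\item the sets $B\cup\{k\}$ with $B$ a basis of $\M_{i-1}^{x'}$, if $x_k>\theta_i$;
\item the sets of both kinds, if $x_k=\theta_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the maximum of $\langle x',\be_B\rangle+w(B)$ over the $i$-element subsets of $[k-1]$. The best $i$-element subset of $[k]$ containing $k$ has value $\mu_{i-1}+x_k+i\kappa^k$. So the description holds with $\theta_i=\mu_i-\mu_{i-1}-i\kappa^k$.

The sum of the $i$ largest coordinates of $x'$ is concave in $i$, and $\mu_i$ exceeds it by an amount between $0$ and $n^2\kappa^{k-1}$. Hence $\mu_{i+1}-2\mu_i+\mu_{i-1}\leq2n^2\kappa^{k-1}<\kappa^k$, which says that $\theta_i>\theta_{i+1}$.
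\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}\ref{item:lower}]
For a possibly empty set $\br\subseteq[k-1]$, let $c(k,\br)$ be the number of $x\in\RR^k/\RR\be_{[k]}$ such that $\sum_{i\in\br}V_i^x$ has dimension $k-1$. A full-dimensional cell of a regular subdivision determines $x$ modulo $\be_{[k]}$. So $c(n,\br)$ is the number of maximal cells in \eqref{eq:cells}. We prove that $c(k,\br)\geq N(k,\br)$ by induction on $k$. Both sides are $1$ when $k=1$.

For $v\in\br$, put
\[
\br_v=\big(\{i\in\br:i\leq v\}\cup\{i-1:i\in\br,\ i\geq v\}\big)\cap[k-2].
\]
Suppose that $x'$ is counted by $c(k-1,\br_v)$, and let $x=(x',\theta_v)$. By Lemma~\ref{lem:threshold}, we have $V_i^x=V_i^{x'}$ for $i<v$ and $V_i^x=V_{i-1}^{x'}$ for $i>v$. The space $V_v^x$ contains $V_{v-1}^{x'}$, $V_v^{x'}$, and a vector with nonzero $k$th coordinate. So $x$ is counted by $c(k,\br)$. The thresholds are distinct, so different pairs $(v,x')$ give different $x$. Therefore
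\[
c(k,\br)\geq\sum_{v\in\br}c(k-1,\br_v).
\]

On the other hand, the largest entry of a permutation counted by $N(k,\br)$ occupies some position $v\in\br$. Deleting it does not affect whether any other entry is a peak, except for its neighbors. These were not peaks before the deletion. Afterwards they occupy positions $v-1$ and $v$, where $\br_v$ imposes no condition. Hence $N(k,\br)=\sum_{v\in\br}N(k-1,\br_v)$, which completes the induction.
\end{proof}

\section{Discussion and examples}\label{sec:discussion}

\subsection{Interior edges}
The smallest cells of a flag matroid subdivision that can meet the relative interior of $\Pi_n$ are edges. For valuated flag matroids, their number also has a sharp bound.

\begin{proposition}\label{prop:edges}
Suppose that, for some real-valued function $w$, the polytopes \eqref{eq:cells} form a flag matroid subdivision of $\Pi_n$. Then at most $(n-2)!$ of its edges meet the relative interior of $\Pi_n$. Equality holds for the subdivision in Section~\ref{sec:extremal}.
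\end{proposition}

\begin{proof}
View complete flags as orderings of $[n]$. An edge transposes two elements $j$ and $k$, and it lies in a facet exactly when some $B_i$ is unchanged. So an interior edge transposes the first and last elements. If it is the cell of $x$, then $\M_1^x$ has bases $\{j\}$ and $\{k\}$, and $\M_{n-1}^x$ has bases $[n]\setminus\{j\}$ and $[n]\setminus\{k\}$. Adding the two maximality conditions shows that $\{j,k\}$ is exactly the set of maximizers of
\[
l\longmapsto w(\{l\})+w([n]\setminus\{l\}).
\]
This function does not depend on $x$. So all interior edges use the same pair, and each is determined by an ordering of the other $n-2$ elements.

For the subdivision in Section~\ref{sec:extremal}, choose $x_2=\theta_1$. For each $k\geq3$, choose $x_k$ strictly between two consecutive thresholds of Lemma~\ref{lem:threshold}. There are $k-2$ such intervals, and they insert $k$ in the $k-2$ positions between the first and the last. This gives $(n-2)!$ interior edges.
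\end{proof}

\begin{example}
Let $n=4$, and let $f_d$ be the number of interior $d$-dimensional cells of a subdivision as in Proposition~\ref{prop:edges}. Then $f_3\leq6$ and $f_1\leq2$. Euler's relation $f_3-f_2+f_1=1$ gives $f_2\leq7$. The subdivision in Section~\ref{sec:extremal} attains all three bounds.
\end{example}

\subsection{Other root systems}
Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots of $\Phi$, with fundamental weights $\omega_i$ and fundamental coweights $\omega_i^\vee$. Normalize volume so that the root lattice has covolume $1$. For a Coxeter matroid $\FM\subseteq W$, put $P_i=\conv\{u\omega_i:u\in\FM\}$. By the maximality property \cite[Chapter 6]{BGW03}, for each Weyl chamber there is one $u\in\FM$ that maximizes $\langle x,u\omega_i\rangle$ for all $i$ and all $x$ in the chamber. In particular, $P(\FM)=P_1+\dots+P_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
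Let $\beta(\FM)$ be the coefficient of $t_1\cdots t_\ell$ in $\Vol(t_1P_1+\dots+t_\ell P_\ell)$. Each $P_i$ is a translate of a polytope with vertices in the root lattice, so this mixed volume is an integer. It vanishes if $\dim P(\FM)<\ell$. Write $u_\tau$ for the maximizer on the chamber indexed by $\tau\in W$. Localization gives
\[
\beta(\FM)=\sum_{\tau\in W}\ \prod_{i=1}^\ell\frac{\langle x,u_\tau\omega_i\rangle}{\langle x,\tau\alpha_i\rangle}.
\]
The proof of Proposition~\ref{prop:additive} now shows that $\beta$ is additive over maximal cells.

Suppose that $\dim P(\FM)=\ell$, and fix $u\in\FM$. An edge at $u\rho$ parallel to a root $\alpha$ ends at $s_\alpha u\rho$. So $\alpha$ is parallel to $P_i$ unless it is orthogonal to $u\omega_i$. For $I\subseteq[\ell]$, the roots orthogonal to every $u\omega_i$ with $i\in I$ span a space of dimension at most $\ell-|I|$. The edges at $u\rho$ span the whole space, so $\dim\sum_{i\in I}P_i\geq|I|$. These inequalities are Minkowski's criterion for a mixed volume to be positive \cite[Theorem 5.1.8]{Sch14}. Hence $\beta(\FM)\geq1$.

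It remains to show that $\beta(W)=|W|/\det C$. We induct on $\ell$, allowing reducible root systems. Let $\Phi_j$, $W_j$, and $C_j$ be obtained by deleting the $j$th simple root. The polytope $\conv(W\cdot\sum_it_i\omega_i)$ has $|W|/|W_j|$ facets with normal in the orbit of $\omega_j^\vee$. Each is a permutohedron for $\Phi_j$ with parameters $(t_k)_{k\neq j}$. Its lattice volume $\Vol_j$ thus does not involve $t_j$, and
\[
\frac{\partial\Vol}{\partial t_i}=\sum_j\frac{|W|}{|W_j|}\,\langle\omega_i,\omega_j^\vee\rangle\,\Vol_j.
\]
Only the term $j=i$ contributes to the coefficient of $\prod_{k\neq i}t_k$. Since $\langle\omega_i,\omega_i^\vee\rangle=(C^{-1})_{ii}=\det C_i/\det C$, we obtain
\[
\beta(W)=\frac{|W|}{|W_i|}\cdot\frac{\det C_i}{\det C}\cdot\frac{|W_i|}{\det C_i}=\frac{|W|}{\det C}.\qedhere
\]
\end{proof}

\begin{example}
Theorem~\ref{thm:weyl} is sharp in type $A$, but not in every type. In type $B_2$ it gives the bound $4$ for an octagon. Adjacent vertices of a Coxeter matroid polytope differ by a reflection, so no cell is a triangle. A subdivision of the octagon therefore has at most three maximal cells.
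\end{example}

\end{document}
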